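\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Wb}{\overline W}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cV}{\mathcal V}

\title[Uniqueness in inverse nodal optimization]{Global uniqueness and its failure in inverse nodal optimization for radial Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the radial potential on a ball $B_R\subset\R^d$ that is nearest to a
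constant in $L^p$, $p>d/2$, among those whose second eigenfunction in the
angular-momentum sector $\ell$ has a prescribed nodal radius. Deng, Liu, and Xia
proved that it is unique when $\ell=0$, the node is displaced inward, and
$p>(d+2)/2$.

For $\ell=0$ and $d\ge3$ we remove both restrictions: \emph{the optimizer is
unique for every nodal radius and every $p>d/2$}. For $d=2$ the same holds for
all inward displacements, and for all outward displacements if $p\ge3/2$. A
restriction is necessary here: \emph{for $d=2$ and every $p$ close to $1$, some
outward displacement has at least two optimizers}. In an arbitrary sector we
prove uniqueness for all outward displacements when $p\ge3/2$, and for all
displacements when $p\ge(d+2)/2$. The uniqueness proofs combine differentiated
Pohozaev identities with the fact that the logarithmic derivative of the
focusing branch in the eigenvalue changes monotonicity at most once in $r$.
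\end{abstract}

\maketitle

\section{Introduction}

A quantum particle in a central field is described, one angular momentum at a
time, by a singular Sturm--Liouville equation \cite{Teschl}. Each zero of a radial
wave function marks a sphere on which the probability density vanishes. One such
sphere cannot determine the field. It is therefore natural to select, among all
fields that produce it, the one that deviates least from a reference model. This
rule is a reconstruction method only if it selects a single potential, and that
is the question of this paper.

We consider $-\Delta+q(|x|)$ on $B_R\subset\R^d$, $d\ge2$, with Dirichlet boundary
condition. In the sector of degree $\ell\in\mathbb N_0$ it acts as $H+q$, where
\[
 H:=-\frac{\mathrm d^2}{\mathrm dr^2}-\frac{d-1}{r}\frac{\mathrm d}{\mathrm dr}
 +\frac{\gamma}{r^2},\qquad
 \gamma:=\ell(\ell+d-2),\qquad \nu:=\ell+\frac{d-2}{2},
\]
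with the Friedrichs condition at the origin.

Earlier work falls into three groups. The first recovers a one-dimensional
potential from a dense set of nodes \cite{McLaughlin,HaldMcLaughlin}. The second
treats a node as a functional of the potential and optimizes it
\cite{GuoZhang,ChuMengWangZhang}. In this setting He, Wu, Xia, and Zhang
\cite{HeWuXiaZhang} introduced the nearest-target problem on an interval and
proved uniqueness for a constant target and $p>3/2$. For the related problem with
prescribed eigenvalues, Valeev \cite{Valeev} found multiple minimizers when the
target contains a high barrier.

The third group concerns balls. Cheng, He, Wang, and Xia \cite{ChengHeWangXia}
treated $\ell=0$ and reduced the global question to the matching of principal
eigenvalues on the nodal intervals. Deng, Liu, and Xia \cite{DLX} developed the
theory in every sector and obtained global uniqueness for a constant target,
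$\ell=0$, $p>(d+2)/2$, and inward displacements of the node of the second mode.
They reduced the problem to a balance between the mass of a focusing solution on
a ball and that of a logistic solution on an annulus, and showed that the two
masses are monotone in opposite directions. Outward displacements and higher
angular momenta were left open.

Two difficulties appear outside that regime. For outward displacements, or for
$\ell\ge1$, the focusing solution is no longer radially decreasing. For
$p<(d+2)/2$ the focusing equation is mass supercritical, and its mass need not be
monotone. One must then compare the two rates of change at a balance point,
uniformly up to the Sobolev exponent.

We now fix the problem. Let $L_d^p=L^p((0,R),r^{d-1}\dd r)$, and let $T_{1,2}(q)$
be the interior zero of the second eigenfunction of $H+q$. Given $c\in\R$ and
$T\in(0,R)$, we consider
\begin{equation}\label{eq:P}
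 \min\bigl\{\|q-c\|_{L_d^p}:\ q\in L_d^p,\ T_{1,2}(q)=T\bigr\}.
\end{equation}
The constant potential has its node at $T_0=Rj_{\nu,1}/j_{\nu,2}$, where
$j_{\nu,k}$ is the $k$th positive zero of $J_\nu$. It is the only minimizer when
$T=T_0$. We call $T<T_0$ inward and $T>T_0$ outward.

There are three contributions.

The first is uniqueness in the radial sector over the whole range. \emph{If
$\ell=0$ and $d\ge3$, then \eqref{eq:P} has exactly one minimizer for every
$T\in(0,R)$ and every $p>d/2$} (Corollary~\ref{cor:main}). For $d=2$ this holds for
every inward $T$ when $p>1$, and for every $T$ when $p\ge3/2$.

The second concerns an arbitrary sector. The minimizer is unique for every outward
$T$ if $p>d/2$ and $p\ge3/2$ (Theorem~\ref{thm:out}), and for every inward $T$ if
$p\ge(d+2)/2$. For inward $T$, $\ell\ge1$, and $p<(d+2)/2$, we obtain uniqueness
only outside a countable set of radii (Theorem~\ref{thm:in-sector}).

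The third shows that unrestricted uniqueness is false. \emph{If $d=2$, $\ell=0$,
and $p$ is close to $1$, then \eqref{eq:P} has at least two minimizers for some
outward $T$} (Theorem~\ref{thm:non}).

Several tools are borrowed. The reduction to a mass balance follows
\cite{ChengHeWangXia,DLX}, and the one-interval extremal problems go back to
\cite{Keller,IlyasovValeev}. Pohozaev identities with general radial multipliers
come from \cite{BrezisNirenberg,Yanagida,ShiojiWatanabe}. Uniqueness of the
positive focusing solution belongs to a known theory
\cite{KwongLi,ShiojiWatanabe,YaoLiChen}; we include a short proof that covers all
our cases. On the ball with $\ell=0$, mass monotonicity up to and including the
mass-critical exponent is due to Noris, Tavares, and Verzini \cite{NTV}. See
\cite{LiangSong} for the mass on annuli, and \cite{SongZou} for related
monotone-quotient arguments on $\R^d$.

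Throughout, $d\ge2$ and $d/2<p<\infty$. Constant shifts do not move nodes, so we
take $c=0$. We write $j=j_{\nu,1}$ and
\[
 \theta:=p-1,\qquad \sigma:=2p'=2+\frac2\theta,\qquad
 \delta:=\frac d2-\theta<1,\qquad \beta:=\frac{d-1}{2p-1}\in(0,1).
\]
Thus $2p-d=2(1-\delta)$, and $p\ge(d+2)/2$ means $\delta\le0$. We use the values
$j=2.404\ldots,\ \pi,\ 3.831\ldots,\ 4.493\ldots$ for $\nu=0,\frac12,1,\frac32$.

Section~\ref{sec:balance} constructs the two branches and gives a criterion for
uniqueness. Sections~\ref{sec:out} and~\ref{sec:in} verify it for outward and
inward displacements. Section~\ref{sec:non} proves nonuniqueness in the plane, and
Section~\ref{sec:open} lists what remains open.

\section{The fixed-sector mass balance}\label{sec:balance}

Let $I=(a,b)$ with $0\le a<b$. We impose the Dirichlet condition at positive
endpoints and the Friedrichs condition at $0$. Let $\Lambda(I)$ be the first
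eigenvalue of $H$ on $I$, let $\|\cdot\|_s$ be the norm of
$L^s(I,r^{d-1}\dd r)$, and put
\[
 Q_\mu(\phi):=\int_I\Bigl(\phi'^2+\frac{\gamma}{r^2}\phi^2-\mu\phi^2\Bigr)r^{d-1}\dd r .
\]
Since $p>d/2$, the form domain embeds compactly in $L^\sigma$. We use two facts
about potentials in $L_d^p$ \cite[Section~2.1]{DLX}. A nonzero Friedrichs solution
has the form $r^\ell U$ with $U$ continuous at $0$ and $U(0)\ne0$, and the $m$th
eigenfunction has exactly $m-1$ interior zeros.

\subsection{The logistic branch}

\begin{lemma}\label{lem:log}
For $\mu>\Lambda(I)$, the equation $Hv+v^{\sigma-1}=\mu v$ has a unique positive
solution $v_\mu$, which is $C^1$ in $\mu$. Put $M_+=\|v_\mu\|_2^2$,
$F_+=\|v_\mu\|_\sigma^\sigma$, and $\Wb_+=F_+/M_+$. Then
\begin{equation}\label{eq:log}
 F_+^{1/p}=\max_{\phi\neq0}\frac{-Q_\mu(\phi)}{\|\phi\|_\sigma^2},\qquad
 F_+'=pM_+,\qquad \frac{M_+'}{M_+}\ge\frac{\theta}{\Wb_+},\qquad
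 \Wb_+\le\mu-\Lambda(I).
\end{equation}
\end{lemma}

\begin{proof}
Minimizing $\frac12Q_\mu(\phi)+\frac1\sigma\|\phi\|_\sigma^\sigma$ gives a positive
solution. Any positive solution $v$ is the ground state of $H+v^{2/\theta}$, so
\begin{equation}\label{eq:gs}
 -Q_\mu(\phi)\le\int_Iv^{2/\theta}\phi^2r^{d-1}\dd r,
\end{equation}
with equality for $\phi=v$. Testing two solutions against each other, as in
\cite{BrezisOswald}, gives
$\int(v_1^{2/\theta}-v_2^{2/\theta})(v_1^2-v_2^2)r^{d-1}\dd r\le0$, hence
uniqueness. H\"older's inequality in \eqref{eq:gs} gives the first formula, and
$F_+=-Q_\mu(v)$ gives the last.

By compactness and uniqueness, $v_\mu$ is continuous in $\mu$. The operator
$\mathcal L=H-\mu+(\sigma-1)v^{2/\theta}$ is positive definite by \eqref{eq:gs}.
Hence the branch is $C^1$ and $\partial_\mu v=\mathcal L^{-1}v$. From
$\mathcal Lv=\frac2\theta v^{\sigma-1}$ we get $F_+'=pM_+$ and, by
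Cauchy--Schwarz,
\[
 M_+'=2(v,\mathcal L^{-1}v)\ge\frac{2M_+^2}{(v,\mathcal Lv)}=\frac{\theta M_+^2}{F_+}.
 \qedhere
\]
\end{proof}

\subsection{The focusing branch}

Let $\mu>0$, and let $u$ be a positive solution on $I$ of
\begin{equation}\label{eq:foc}
 Hu=\mu u+u^{\sigma-1}.
\end{equation}
Set
\[
 W:=u^{2/\theta},\qquad w:=r^{(d-1)/2}u,\qquad \rho:=w^2,\qquad
 x:=-\frac{ru'}{u},\qquad P:=\frac{\nu^2-\frac14}{r^2},
\]
so that $w''=(P-\mu-W)w$. For a smooth multiplier $g(r)$ define
\begin{gather*}
 \cD g:=\tfrac12g'''+2(\mu-P)g'-P'g,\qquad
 \chi_g:=(2p-1)g'-(d-1)\frac gr,\\
 \cJ_g:=gw'^2-g'ww'+\Bigl(\tfrac12g''+(\mu-P)g+\frac\theta pgW\Bigr)w^2 .
\end{gather*}
Differentiation gives the Pohozaev identity
\begin{equation}\label{eq:poh}
 \cJ_g'=\Bigl(\cD g+\frac1p\chi_gW\Bigr)\rho .
\end{equation}
For powers,
\begin{equation}\label{eq:powers}
 \cD r^s=2\mu sr^{s-1}+2(1-s)\Bigl(\nu^2-\frac{(1-s)^2}{4}\Bigr)r^{s-3},
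 \qquad \chi_{r^s}=(2p-1)(s-\beta)r^{s-1}.
\end{equation}
Let $\cJ$ correspond to $g=r$. Then $\cJ=\rho(x'-rW/p)$. We have $\cJ(a)\ge0$,
with $\cJ(0)=0$ if $a=0$, and $\cJ'=(2\mu+\frac{2p-d}{p}W)\rho>0$. Hence
\begin{equation}\label{eq:x}
 \cJ>0\quad\text{and}\quad x'>\frac{rW}{p}\qquad\text{in }I.
\end{equation}

\begin{lemma}\label{lem:shape}
Let $\epsilon\in\{0,1\}$. Let $y$ solve $Hy-\mu y-(\sigma-1)Wy=\epsilon u$ with the
same endpoint conditions as $u$, and put $\eta=y/u$. If $\epsilon=0$, then $y=0$.
If $\epsilon=1$, there is $r_*\in[a,b]$ such that $\eta$ is nonincreasing on
$[a,r_*]$ and nondecreasing on $[r_*,b]$. If moreover $a=0$ and $\ell=0$, one can
take $r_*=0$.
\end{lemma}

\begin{proof}
The function $\eta$ is continuous on $[a,b]$. The Wronskian $\omega=\rho\eta'$
vanishes at both endpoints and satisfies
\begin{equation}\label{eq:omega}
 \omega'=-\rho\Bigl(\epsilon+\frac2\theta W\eta\Bigr).
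\end{equation}
Put $N=r\omega'-(d-\sigma x)\omega$. At a positive endpoint $\omega$ vanishes to
third order and $x$ has a simple pole, while $x$ is bounded at the origin. So $N$
vanishes at both endpoints. Using $(r\rho)'=(d-2x)\rho$ and
$(rW\rho)'=(d-\sigma x)W\rho$, we find
\[
 N'=\sigma\cJ\eta'-\frac{2\epsilon}{\theta}x\rho .
\]
If $(r_1,r_2)$ is a component of $\{\omega>0\}$, then $N(r_1)\ge0\ge N(r_2)$, and
therefore
\[
 \frac{2\epsilon}{\theta}\int_{r_1}^{r_2}x\rho\dd r
 \ge\sigma\int_{r_1}^{r_2}\cJ\eta'\dd r>0 .
\]
On a component of $\{\omega<0\}$ both inequalities are reversed.

If $\epsilon=0$, it follows that $\omega\equiv0$, and \eqref{eq:omega} gives
$\eta=0$. If $\epsilon=1$, no positive component can precede a negative one,
because $x$ is increasing. If $a=\ell=0$, then $x>0$, so there is no negative
component.
\end{proof}

\begin{proposition}\label{prop:foc}
For $0<\mu<\Lambda(I)$, equation \eqref{eq:foc} has a unique positive solution
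$u_\mu$, which is $C^1$ in $\mu$. Put $M_-=\|u_\mu\|_2^2$,
$F_-=\|u_\mu\|_\sigma^\sigma$, $\eta=\partial_\mu\log u_\mu$, and
\[
 \av f:=\frac1{M_-}\int_If\rho\dd r,\qquad \Wb_-:=\av W=\frac{F_-}{M_-}.
\]
Then
\begin{equation}\label{eq:foc-formulas}
 F_-^{1/p}=\min_{\phi\neq0}\frac{Q_\mu(\phi)}{\|\phi\|_\sigma^2},\qquad
 F_-'=-pM_-,\qquad \frac{M_-'}{M_-}=2\av\eta,\qquad \av{W\eta}=-\frac\theta2 .
\end{equation}
\end{proposition}

\begin{proof}
A multiple of a minimizer of the quotient is a positive solution. For $\alpha>0$,
shoot from $a$ with $u(a)=0$, $u'(a)=\alpha$, or with $r^{-\ell}u\to\alpha$ if
$a=0$. While $u>0$ we have $(r^{d-1+2\ell}(r^{-\ell}u)')'\le0$, so $u$ does not
blow up. Since $\mu>0$, comparison with the Bessel equation shows that $u$ has a
first zero $b(\alpha,\mu)$. This zero is simple, hence $C^1$ in $(\alpha,\mu)$.

If $\partial_\alpha b=0$ at some point, then $\partial_\alpha u$ contradicts
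Lemma~\ref{lem:shape} with $\epsilon=0$. Thus $b(\cdot,\mu)$ is strictly monotone
on $(0,\infty)$. This gives uniqueness, the first formula, and $C^1$ dependence.
The function $\partial_\mu u_\mu$ satisfies Lemma~\ref{lem:shape} with
$\epsilon=1$. Integration of \eqref{eq:omega} gives the last formula, and
differentiation of $M_-$ and $F_-$ gives the other two.
\end{proof}

\begin{lemma}\label{lem:moment}
Let $e>0$ be an endpoint of $I$ and put $h=\eta(e)-\eta$. If $a>0$, assume that $g$
vanishes at the other endpoint. If $a=0$, assume that $g=r^s$ with $s\ge1$, or with
$s>0$ and $\ell\ge1$. Then
\begin{equation}\label{eq:moment}
 \Bigl\langle\Bigl(\cD g+\frac1\theta\chi_gW\Bigr)h\Bigr\rangle
 =\av{g'}+\frac{\eta(e)}{p\theta}\av{\chi_gW}.
\end{equation}
If $\chi_g$ is constant, then
\begin{equation}\label{eq:moment-const}
 \av{h\,\cD g}+\frac{\chi_g}{p}\Wb_-\,\eta(e)=\av{g'}-\frac{\chi_g}{2}.
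\end{equation}
\end{lemma}

\begin{proof}
The assumptions make $\cJ_g$ vanish at the other endpoint. So \eqref{eq:poh} gives
\[
 \pm g(e)w'(e)^2=\int_I\Bigl(\cD g+\frac1p\chi_gW\Bigr)\rho\dd r .
\]
Differentiate in $\mu$, using $\partial_\mu w'(e)=\eta(e)w'(e)$,
$\partial_\mu\cD g=2g'$, and $\sigma/p=2/\theta$:
\[
 \pm g(e)w'(e)^2\eta(e)
 =\int_I\Bigl[g'+\Bigl(\cD g+\frac1\theta\chi_gW\Bigr)\eta\Bigr]\rho\dd r .
\]
Eliminating $g(e)w'(e)^2$ gives \eqref{eq:moment}. By \eqref{eq:foc-formulas},
\begin{equation}\label{eq:Wh}
 \av{Wh}=\Wb_-\,\eta(e)+\frac\theta2,
\end{equation}
and \eqref{eq:moment-const} follows.
\end{proof}

\subsection{Reduction to one spectral parameter}

Let $T\ne T_0$. Label the intervals $(0,T)$ and $(T,R)$ as $I_+$ and $I_-$ so that
their first eigenvalues satisfy $\Lambda_+<\Lambda_-$. By domain monotonicity,
$I_-=(0,T)$ for inward $T$ and $I_-=(T,R)$ for outward $T$. We place $v_\mu$ on
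$I_+$ and $u_\mu$ on $I_-$, and set
\[
 \cF(\mu):=F_+(\mu)+F_-(\mu),\qquad \Lambda_+\le\mu\le\Lambda_-,
\]
with $F_\pm(\Lambda_\pm)=0$. A \emph{balance point} is a
$\mu\in(\Lambda_+,\Lambda_-)$ with $M_+(\mu)=M_-(\mu)$.

\begin{proposition}\label{prop:reduction}
Every minimum point of $\cF$ is a balance point. The minimum points correspond
bijectively to the minimizers of \eqref{eq:P} through
\begin{equation}\label{eq:qmu}
 q_\mu=-u_\mu^{2/\theta}\ \text{ on }I_-,\qquad q_\mu=v_\mu^{2/\theta}\ \text{ on }I_+ .
\end{equation}
If
\begin{equation}\label{eq:crit}
 2\av\eta<\frac{\theta}{\Wb_+}
\end{equation}
at every balance point, then there is exactly one balance point and exactly one
minimizer.
\end{proposition}

\begin{proof}
The variational formulas show that $F_\pm\to0$, and hence $M_\pm\to0$, as
$\mu\to\Lambda_\pm$. Thus $\cF'=p(M_+-M_-)$ is negative near $\Lambda_+$ and
positive near $\Lambda_-$, so the minimum points are interior.

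By gluing and oscillation, $T_{1,2}(q)=T$ if and only if the first eigenvalues of
$H+q$ on $I_+$ and $I_-$ have a common value $\mu$, which is then the second
eigenvalue on $(0,R)$. In particular, $q_\mu$ is admissible, has second
eigenvalue $\mu$, and satisfies $\|q_\mu\|_p^p=\cF(\mu)$.

Let $q$ be admissible with $\mu\in(\Lambda_+,\Lambda_-)$, and let $\phi$ be its
ground state on $I_-$. Then
\begin{gather*}
 F_-^{1/p}\|\phi\|_\sigma^2\le Q_\mu(\phi)=-\int_{I_-}q\phi^2r^{d-1}\dd r
 \le\|q\|_{L^p_d(I_-)}\|\phi\|_\sigma^2,\\
 F_+=-Q_\mu(v_\mu)\le\int_{I_+}qv_\mu^2r^{d-1}\dd r\le\|q\|_{L^p_d(I_+)}F_+^{1-1/p}.
\end{gather*}
Hence $\|q\|_p^p\ge\cF(\mu)$. Equality forces $u_\mu$ and $v_\mu$ to be the two
ground states, and so $q=q_\mu$. If $\mu\le\Lambda_+$, the first estimate gives
$\|q\|_p^p\ge\cF(\Lambda_+)$. If $\mu\ge\Lambda_-$, the second gives
$\|q\|_p^p\ge\cF(\Lambda_-)$. Both values exceed $\min\cF$.

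Finally, \eqref{eq:crit}, \eqref{eq:log}, and \eqref{eq:foc-formulas} show that
$M_+-M_-$ has positive derivative at each of its zeros. It therefore has only one.
\end{proof}

The dilation $q(r)\mapsto T^2q(Tr)$ allows us to assume $T=1$, and we do so in
Sections~\ref{sec:out} and~\ref{sec:in}. We shall use Chebyshev's inequality:
$\av{fh}\le\av f\av h$ if $f$ is nondecreasing and $h$ is nonincreasing.

\section{Global uniqueness for outward displacements}\label{sec:out}

Here $I_-=(1,R)$ and $j^2=\Lambda_+<\mu<\Lambda_-$. Put
\[
 L:=R-1,\qquad \Delta:=j^2-\nu^2,\qquad \widetilde\mu:=\mu-\nu^2 .
\]

\begin{lemma}\label{lem:thin}
We have $\Delta<\widetilde\mu<\pi^2/L^2$ and $\mu(1-\log R)\ge\nu^2$. Moreover,
$L<1.31$. If $\nu\ge\frac12$, then $\Delta>0.97\pi^2$ and $L<1.02$. If $\nu\ge1$,
then $L<0.85$.
\end{lemma}

\begin{proof}
Since $P\le\nu^2$ on $I_-$, we have $\Lambda_-\le\pi^2/L^2+\nu^2$. This proves the
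first assertion and $L<s:=\pi/\sqrt\Delta$. The number $\Delta$ is the minimum of
$\int_0^1(\phi'^2+\nu^2(r^{-2}-1)\phi^2)r\dd r$ under $\int_0^1\phi^2r\dd r=1$ and
$\phi(1)=0$, so it increases with $\nu$. The numerical bounds follow from
$\nu=0,\frac12,1$.

It remains to show $(1+\nu^2/\Delta)\log R\le1$. For $\nu=0,\frac12$ this follows
from the bounds on $L$. For $\nu\ge1$ we use the inequality
$j>\nu+1.855\,\nu^{1/3}$ of Qu and Wong \cite{QuWong}. It gives
$\Delta^{3/2}>7.14\,\nu^2$, so $s\nu^2/\Delta\le0.44$. Since
$\log R\le s/\sqrt{1+s}$ and $s<0.85$,
\[
 \Bigl(1+\frac{\nu^2}{\Delta}\Bigr)\log R\le\frac{s+0.44}{\sqrt{1+s}}<1 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:flat}
If $d\in\{2,3\}$ and $p\ge3/2$, then $\Wb_-\ge0.273\,e^{-(d-1)L/2}\max W$.
\end{lemma}

\begin{proof}
Let $r_m$ be a maximum point of $u$, and put $f=u/u(r_m)$. The measure of $I_-$ is
$|I_-|:=\int_1^Rr^{d-1}\dd r\le Le^{(d-1)L/2}$. By H\"older's inequality, and
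because $f\le1$, $\sigma\le6$, and $p\ge3/2$,
\[
 \frac{\Wb_-}{\max W}=\frac{\|f\|_\sigma^\sigma}{\|f\|_2^2}
 \ge\Bigl(\frac{\|f\|_\sigma^\sigma}{|I_-|}\Bigr)^{1/p}
 \ge\Bigl(\frac{\|f\|_6^6}{|I_-|}\Bigr)^{2/3}.
\]
The function $w$ is concave, since $\mu>P$. So $w\ge w(r_m)\tau$, where $\tau$ is the
tent function on $[1,R]$ with $\tau(r_m)=1$. Consequently
$f^6r^{d-1}\ge\tau^6(r_m/r)^{2(d-1)}$. The measure $\tau^6\dd r$ has mass $L/7$ and
barycenter at most $r_m+L/8$. Jensen's inequality gives
\[
 \|f\|_6^6\ge\frac L7\Bigl(1+\frac L8\Bigr)^{-2(d-1)}\ge\frac L7e^{-(d-1)L/4}.
\]
As $7^{-2/3}>0.273$, the lemma follows.
\end{proof}

\begin{theorem}\label{thm:out}
Let $d\ge2$, $\ell\ge0$, $p>d/2$, and $p\ge3/2$. For every $T\in(T_0,R)$, problem
\eqref{eq:P} has a unique minimizer. It is given by \eqref{eq:qmu} at the unique
balance point.
\end{theorem}

\begin{proof}
We verify \eqref{eq:crit} for every $\mu\in(\Lambda_+,\Lambda_-)$. For
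$r_0\in\{1,R\}$ put
\[
 t:=(r_0/r)^{1-\beta},\qquad g:=r\,\frac{1-t}{1-\beta}.
\]
Then $g(r_0)=0$ and $g/r\le\log(r/r_0)$. By \eqref{eq:powers} and $r\ge1$,
\[
 \chi_g=2p-1,\qquad g'=1+\frac{\beta g}{r}=\frac{1-\beta t}{1-\beta},\qquad
 \cD g\ge2(\mu g'-\nu^2t).
\]
If $e$ is the endpoint other than $r_0$, then \eqref{eq:moment-const} reads
\begin{equation}\label{eq:out-id}
 \av{h\,\cD g}+\frac{2p-1}{p}\Wb_-\,\eta(e)=\frac12-\theta+\beta\av{g/r}.
\end{equation}
By Lemma~\ref{lem:shape}, $\eta$ attains its maximum at an endpoint. We take this
endpoint as $e$, so that $h\ge0$.

\emph{Case 1: $e=1$, $r_0=R$.} From $1/t\ge1-\log t$ we get
$g'\ge t(1-\log R)$. Thus $\cD g\ge0$ by Lemma~\ref{lem:thin}. The right side of
\eqref{eq:out-id} is negative, since $g<0$ and $\theta\ge1/2$. Hence
$\av\eta\le\eta(1)<0$.

\emph{Case 2: $e=R$, $r_0=1$.} Now $g'\ge1\ge t$, so $\cD g\ge2\widetilde\mu$. By
concavity, $w/(r-1)$ is nonincreasing. Comparing $\rho$ with the density $(r-1)^2$
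gives $\av{r-1}\le3L/4$. Therefore
\begin{equation}\label{eq:Theta}
 2\widetilde\mu\av h+\frac{2p-1}{p}\Wb_-\,\eta(R)
 \le\Theta:=\frac12-\theta+\beta\log\Bigl(1+\frac{3L}{4}\Bigr).
\end{equation}
If $d\ge4$, then $\theta>1$ and $L<0.85$. So $\Theta<0$ and
$\av\eta\le\eta(R)<0$.

Let $d\in\{2,3\}$, and suppose that \eqref{eq:crit} fails. Put
\[
 n:=\frac{\widetilde\mu}{\widetilde\mu-\Delta}\ge\frac1{1-\Delta L^2/\pi^2},\qquad
 k:=\frac{\Wb_-}{\max W},\qquad X:=kn .
\]
Since $\Wb_+\le\mu-j^2=\widetilde\mu-\Delta$, we have
$\eta(R)\ge\theta n/(2\widetilde\mu)$. By \eqref{eq:Wh},
$\av h\ge k\eta(R)+k\theta/(2\Wb_-)$. Inserting both bounds in \eqref{eq:Theta} and
using $(2p-1)/(2p)\ge2/3$, we obtain
\begin{equation}\label{eq:X}
 \Theta\ge\theta\Bigl(X+\frac{k\widetilde\mu}{\Wb_-}+\frac{2n\Wb_-}{3\widetilde\mu}\Bigr)
 \ge\frac X2+\sqrt{\frac{2X}{3}} .
\end{equation}

If $d=2$, then $\beta\le1/2$ and $L<1.31$, so $\Theta<0.35$. But
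Lemma~\ref{lem:flat} gives $X\ge k>0.14$, and the right side of \eqref{eq:X} exceeds
$0.37$.

If $d=3$, then $\Theta\le\log(1+3L/4)$ and
\[
 X\ge\frac{0.273}{e^L(1-0.97L^2)} .
\]
The denominator is at most $1.27$ and decreases for $L\ge0.43$. Thus $X>0.21$, and
\eqref{eq:X} gives $\Theta>0.475$, which forces $L>0.8$. Then $X>0.32$, and
\eqref{eq:X} gives $\Theta>0.6$. This contradicts $L<1.02$.
\end{proof}

\section{Global uniqueness for inward displacements}\label{sec:in}

Here $I_-=(0,1)$, $I_+=(1,R)$, and $\mu<j^2$. Put $h=\eta(1)-\eta$. The choice $g=r$
in \eqref{eq:moment-const} gives
\begin{equation}\label{eq:ball}
 2\mu\av h+\frac{2(1-\delta)}{p}\Wb_-\,\eta(1)=\delta .
\end{equation}

\subsection{Arbitrary angular momentum}

\begin{lemma}\label{lem:hpos}
For every $\ell\ge0$ we have $\av h>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:omega}, $\eta$ is not constant, so the claim is clear if $h\ge0$. By
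Lemma~\ref{lem:shape}, the only other possibility is that $\ell\ge1$ and, for some
$r_1\in(0,1]$, $h\le0$ on $(0,r_1)$ and $h\ge0$ on $(r_1,1)$. Since $\nu\ge1$,
formula \eqref{eq:powers} shows that $G:=\cD r^\beta$ is positive and decreasing,
and that $\chi_{r^\beta}=0$. By \eqref{eq:moment-const},
\[
 0<\beta\av{r^{\beta-1}}=\av{Gh}\le G(r_1)\av h .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:in-sector}
Let $d\ge2$ and $\ell\ge0$. If $p\ge(d+2)/2$, problem \eqref{eq:P} has a unique
minimizer for every $T\in(0,T_0)$. For any $p>d/2$, it has a unique minimizer for
all but countably many $T\in(0,T_0)$.
\end{theorem}

\begin{proof}
If $\delta\le0$, then \eqref{eq:ball} and Lemma~\ref{lem:hpos} give $\eta(1)<0$. So
$\av\eta=\eta(1)-\av h<0$, and \eqref{eq:crit} holds.

For the second assertion we vary $R$ and use the ordering argument of
\cite{Topkis}. Let $R<\widetilde R$, and let $v,\widetilde v$ be the logistic
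solutions for the same $\mu>\Lambda(1,R)$. Across a component of
$\{v>\widetilde v\}$, the Wronskian $r^{d-1}(v'\widetilde v-v\widetilde v')$ would
increase strictly from a nonnegative to a nonpositive value. Hence
$v\le\widetilde v$, and $M_+$ is strictly larger for $\widetilde R$. Thus
$\cF_{\widetilde R}-\cF_R$ is strictly increasing on $(\Lambda(1,R),j^2)$.

It follows that no minimum point of $\cF_{\widetilde R}$ lies to the right of a
minimum point of $\cF_R$. The convex hulls of the sets of minimum points therefore
have disjoint interiors, and only countably many of them are nondegenerate.
\end{proof}

\subsection{The radial sector for all admissible exponents}

\begin{lemma}\label{lem:cos}
Let $w>0$ on a bounded interval, let $w$ vanish at both ends, and assume
$w''+\kappa^2w\ge0$ with $\kappa>0$. Then
$\int w^2\dd r\ge\frac{\pi}{2\kappa}\max w^2$ and $w'\le\kappa\max w$.
\end{lemma}

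\begin{proof}
If $r_m$ is a maximum point, Sturm comparison gives
$w\ge w(r_m)\cos\kappa(r-r_m)$ for $|r-r_m|\le\pi/(2\kappa)$. This proves the first
bound. For the second, $w'^2+\kappa^2w^2$ is nondecreasing on each component of
$\{w'>0\}$, and each such component ends at a critical point.
\end{proof}

Define the effective volumes $\cV_\pm:=M_\pm^p/F_\pm^\theta=M_\pm/\Wb_\pm^{\,\theta}$.

\begin{lemma}\label{lem:vol}
Let $\ell=0$. Then $\cV_-\le1/d$, and $\cV_-\le5/18$ if $d=2$ and $\theta\le1$.
Moreover,
\begin{equation}\label{eq:Vplus}
 \cV_+\ge\frac{\pi}{2\kappa}\min_{0<t\le1}\frac{(1+t/\kappa)^{d-1}}{t^2}
\end{equation}
whenever $\kappa^2\ge\mu$ and $d\ge3$, or $\kappa^2\ge\mu+\frac14$ and $d=2$. If
$d=5$, we also have $\cV_+\ge32\,\mu^{-5/2}$.
\end{lemma}

\begin{proof}
The first bound is H\"older's inequality. Let $d=2$ and $\theta\le1$. Jensen's
inequality gives $\cV_-\le\|u\|_2^4/\|u\|_4^4$. Since $u$ decreases, so does
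$-u'/r=r^{-2}\int_0^r(\mu u+u^{\sigma-1})s\dd s$. Thus $u$ is convex in $r^2$, and
$u/(1-r^2)$ is nonincreasing. Choose $U=C(1-r^2)$ with $\|U\|_2=\|u\|_2$. Then
$u^2-U^2$ changes sign at most once, from $+$ to $-$, while $u^2+U^2$ decreases.
Hence $\|u\|_4\ge\|U\|_4$, and $\|U\|_2^4/\|U\|_4^4=5/18$.

Next, $\cV_+\ge M_+/\max v^2$. Lemma~\ref{lem:cos} applies to $r^{(d-1)/2}v$ and
gives
\[
 r^{d-1}v^2\le\frac{2\kappa}{\pi}M_+\min\{1,\kappa(r-1)\}^2 .
\]
Putting $t=\kappa(r-1)$ yields \eqref{eq:Vplus}.

For $d=5$, the sharp Sobolev inequality \cite{Talenti} reads
$S\|v\|_{10/3}^2\le\|v'\|_2^2$, with
\[
 S^{5/2}=\int_0^\infty\Bigl(1+\frac{r^2}{15}\Bigr)^{-5}r^4\dd r
 =15^{5/2}\,\frac{3\pi}{256}>32 .
\]
Since $\|v'\|_2^2\le\mu M_+$, interpolation between $L^2$ and $L^{10/3}$ gives
$F_+^{\theta/p}\le M_+(\mu/S)^{5/(2p)}$. This is the last bound.
\end{proof}

\begin{theorem}\label{thm:in-radial}
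Let $d\ge2$, $\ell=0$, and $p>d/2$. For every $T\in(0,T_0)$, problem \eqref{eq:P} has
a unique minimizer. It is given by \eqref{eq:qmu} at the unique balance point.
\end{theorem}

\begin{proof}
The case $\delta\le0$ was treated above, so let $0<\delta<1$. By
Lemma~\ref{lem:shape}, $h$ is nonnegative and nonincreasing. Suppose that
\eqref{eq:crit} fails at a balance point, and write $M=M_+=M_-$. Then
\begin{equation}\label{eq:fail}
 2\eta(1)\ge2\av\eta\ge\frac{\theta}{\Wb_+}>\frac\theta\mu,
 \qquad\text{and}\qquad \av h<\frac{\delta}{2\mu}
\end{equation}
by \eqref{eq:ball}.

\emph{Step 1: $\theta<2$, and hence $d\le5$.} Differentiate
$-u'(1)=\int_0^1(\mu+W)ur^{d-1}\dd r$ in $\mu$. With $f=(\mu+(\sigma-1)W)/u$, the
result is
\[
 \av{fh}=\av{1/u}+\frac2\theta\,\eta(1)\av{W/u}.
\]
If $\theta\ge2$, then $f$ is nondecreasing in $r$, because $u$ decreases. Chebyshev's
inequality and $\eta(1)=\av\eta+\av h$ give
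\[
 \frac2\theta\av\eta\av{W/u}\le(\mu\av h-1)\av{1/u}+\av h\av{W/u}
 <\frac1{2\mu}\av{W/u}.
\]
So $2\av\eta<\theta/(2\mu)$, contrary to \eqref{eq:fail}.

\emph{Step 2: $d\ge3$ and $\delta>1/2$.} By \eqref{eq:ball} and \eqref{eq:fail},
$(1-\delta)\theta\,\Wb_-<\delta p\,\Wb_+$. Since the two masses agree, this means
\begin{equation}\label{eq:ratio}
 \frac{\cV_+}{\cV_-}<\Bigl(\frac{\delta p}{(1-\delta)\theta}\Bigr)^\theta .
\end{equation}
If $d=2$, the right side is at most $\theta^{-2\theta}\le e^{2/e}<2.1$.
Lemma~\ref{lem:vol} with $\kappa=2.46$ shows that the left side is at least
$\frac{18}{5}\cdot\frac{\pi}{4.92}>2.2$, a contradiction.

If $d=3,4,5$, take $\kappa=j$ in \eqref{eq:Vplus}. The minimum is attained at $t=1$,
so
\[
 \frac{\cV_+}{\cV_-}\ge\frac{\pi d}{2j}\Bigl(1+\frac1j\Bigr)^{d-1},
\]
which exceeds $2.6$, $3.2$, and $3.8$, respectively. As $(p/\theta)^\theta\le9/4$ for
$\theta\le2$, \eqref{eq:ratio} forces $\delta>1/2$. In particular,
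$\theta<(d-1)/2$.

\emph{Step 3: an upper bound for $\cV_+$.} We have $(r^2W)'=2rW(1-x/\theta)$ and
$x(0)=0$. As long as $x\le\theta$, \eqref{eq:x} gives
$r^2W\le2p(x-x^2/(2\theta))\le p\theta$. Afterwards $r^2W$ decreases. Hence
\[
 r^2W\le p\theta\quad\text{on }(0,1).
\]
Take $g=r^3$ in \eqref{eq:moment}. With $\chi=6p-2-d>0$,
\[
 \Bigl\langle\Bigl(6\mu r^2+d(4-d)+\frac\chi\theta r^2W\Bigr)h\Bigr\rangle
 =3\av{r^2}+\frac{\chi\,\eta(1)}{p\theta}\av{r^2W}.
\]
By Chebyshev's inequality and \eqref{eq:fail}, $6\mu\av{r^2h}\le3\av{r^2}$. Therefore
\[
 \eta(1)\av{r^2W}\le\theta K\av h,\qquad K:=p^2+\frac{d(4-d)p}{6p-2-d}.
\]
In our range $K>2$, and \eqref{eq:fail} yields $\mu\av{r^2W}\le\delta K\,\Wb_+$. On the
other hand, H\"older's inequality gives
\[
 M^p\le\bigl(M\av{r^2W}\bigr)^\theta\int_0^1r^{d-1-2\theta}\dd r,
 \qquad\text{that is,}\qquad \av{r^2W}^\theta\ge2\delta M .
\]
Combining these bounds, and using $\delta K>1$, we get
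\begin{equation}\label{eq:upper}
 \mu^\theta\cV_+\le\frac{(\delta K)^\theta}{2\delta}\le\frac{(\delta K)^{(d-1)/2}}{2\delta}.
\end{equation}

\emph{Step 4: the contradiction.} With $\kappa=\sqrt\mu<j$, \eqref{eq:Vplus} becomes
\begin{equation}\label{eq:lower}
 \mu^\theta\cV_+\ge\frac\pi2\min_{0<t\le1}\frac{(\kappa+t)^{d-1}}{\kappa^{2\delta}t^2}.
\end{equation}
Here $\frac12<\delta<1$, so $\kappa^{2\delta}\le\max\{\kappa,\kappa^2\}$. Recall that
$p=d/2+1-\delta$.

If $d=3$, then $K\le4+\frac98$, and \eqref{eq:upper} is less than $2.6$. The minimum
in \eqref{eq:lower} is attained at $t=1$, so \eqref{eq:lower} is at least
$\frac\pi2\min\{4,(1+1/\pi)^2\}>2.7$.

If $d=4$, then $K=(3-\delta)^2\le6.25$ and $\delta K\le4$, so \eqref{eq:upper} is at
most $6.25$. Since $(\kappa+t)^3\ge\frac{27}{4}\max\{\kappa t^2,\kappa^2t\}$, the bound
\eqref{eq:lower} is at least $27\pi/8>10$.

If $d=5$, then $\delta K\le\delta\bigl((\frac72-\delta)^2-\frac{15}{11}\bigr)<5$, so
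\eqref{eq:upper} is less than $25$. For $\kappa\ge1$, the inequality
$(\kappa+t)^4\ge16\kappa^2t^2$ shows that \eqref{eq:lower} is at least $8\pi>25$. For
$\kappa<1$, Lemma~\ref{lem:vol} gives $\mu^\theta\cV_+\ge32\mu^{-\delta}>32$.

Each case is contradictory. Hence \eqref{eq:crit} holds at every balance point.
\end{proof}

Theorems~\ref{thm:out}, \ref{thm:in-sector}, and~\ref{thm:in-radial} together give
the following.

\begin{corollary}\label{cor:main}
Problem \eqref{eq:P} has a unique minimizer for every $T\in(0,R)$ in each of the
following cases:
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\item $\ell=0$, $d\ge3$, and $p>d/2$;
\item $\ell=0$, $d=2$, and $p\ge3/2$;
\item $\ell\ge0$, $d\ge2$, and $p\ge(d+2)/2$.
\end{enumerate}
\end{corollary}

\section{Loss of uniqueness in dimension two}\label{sec:non}

In this section $d=2$, $\ell=0$, and $T_0\le T<R$. Thus $I_+=(0,T)$ and $I_-=(T,R)$.
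We define $F_\pm$ and $\cF$ also for $p=1$, by the variational formulas in
\eqref{eq:log} and \eqref{eq:foc-formulas} with $\sigma=\infty$.

These functions are jointly continuous in $(p,T,\mu)$ for $p\ge1$ and
$\Lambda_+\le\mu\le\Lambda_-$. To see this, map each interval affinely onto a fixed
one. Normalized extremals are bounded in $H^1$, so for $p>1$ the compact embedding
suffices. Let $p\to1$. On the annulus, $\|\phi\|_\sigma\to\|\phi\|_\infty$ uniformly on
bounded subsets of $H_0^1$. On the disk, a fixed bounded test function gives the
lower bound for $F_+$. The upper bound holds because a weak limit of extremals with
$\|\phi\|_\sigma=1$ satisfies $\|\phi\|_\infty\le1$, and $-Q_\mu$ is weakly upper
semicontinuous.

The next lemma shows that, for $p=1$, a minimum point cannot leave the endpoint
$\Lambda_-$ continuously.

\begin{lemma}\label{lem:gap}
Let $p=1$ and $T_1<R$. There is $z<1$ such that, for all $T\in[T_0,T_1]$, no minimum
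point of $\cF$ lies in $(z\Lambda_-,\Lambda_-)$.
\end{lemma}

\begin{proof}
Otherwise there are $T_n\to T_*$ and minimum points $\mu_n<\Lambda_-(T_n)$ with
$\mu_n\to\Lambda_-(T_*)$. After a dilation, $\Lambda_-(T_*)=1$. Then $T_*\ge j>2.4$.

\emph{Step 1: the annulus.} For $s\in(T,R)$, let $\Gamma(\mu,s,T)$ be the minimum of
$Q_\mu(\psi)$ on $I_-$ under $\psi(s)=1$. Then $F_-=\min_s\Gamma$. The function
$\Gamma$ is smooth as long as $\mu$ is below the first eigenvalues of $(T,s)$ and
$(s,R)$. Let $\psi$ be the minimizer, and put $\rho=r\psi^2$. Let $m(r)$ be the
integral of $\rho$ between $r$ and the endpoint of $I_-$ on the same side of $s$.
The function $\xi=\partial_\mu\log\psi$ satisfies $(\rho\xi')'=-\rho$ on each side,
$\rho\xi'=0$ at $T$ and $R$, and $\xi(s)=0$. Therefore
\[
 -\partial_\mu\Gamma=\int\rho\dd r,\qquad
 -\partial_\mu^2\Gamma=2\int\rho\xi\dd r=2\int\frac{m^2}{\rho}\dd r .
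\]

Let $\psi_n$ be an extremal for $F_-(\mu_n)$ with $\psi_n(s_n)=\|\psi_n\|_\infty=1$.
Since $F_-(\mu_n)\to0$, a subsequence converges to the first eigenfunction $\psi$ of
$(T_*,R)$ with maximum $1$, and $s_n$ tends to a maximum point $s_*$. We evaluate
$\Gamma$ at $(1,s_*,T_*)$ and write $M=-\partial_\mu\Gamma$.

The function $w=\sqrt r\,\psi$ satisfies $w''+\kappa^2w\ge0$ with $\kappa=1.022$. For
$T_*<r\le T_*+1$, Sturm comparison gives $w'/w\ge\kappa\cot\kappa>1/(2r)$, that is,
$\psi'>0$. Hence $\max\rho\ge s_*\ge T_*+1$, and Lemma~\ref{lem:cos} yields
\begin{equation}\label{eq:Mlow}
 M\ge\frac{\pi}{2\kappa}\max\rho\ge1.53\,(T_*+1).
\end{equation}
Let $m_1,m_2$ be the masses on the two sides of $s_*$. Using $m$ as the variable of
integration,
\begin{equation}\label{eq:Gamma2}
 -\partial_\mu^2\Gamma\ge\frac{2(m_1^3+m_2^3)}{3(\max\rho)^2}
 \ge\frac{M^3}{6(\max\rho)^2}\ge\frac{\pi^2}{24\kappa^2}M>0.39\,M .
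\end{equation}

\emph{Step 2: the optimality conditions.} The function
$F_++\Gamma(\cdot,s_n,T_n)$ lies above $\cF$ and touches it at $\mu_n$, so it is
minimal there. The difference quotients of $F_+$ are at most $T^2/2$. Since
$\mu_n<\Lambda_-(T_n)$, varying $\mu$ upward gives $M\le T_*^2/2$ in the limit. With
\eqref{eq:Mlow} this forces $T_*>3.85$. Thus $\Lambda_+(T_*)<1$, and $\mu_n$ is an
interior minimum point for large $n$.

For $\mu>\Lambda_+$, let $\phi$ solve $H\phi=\mu\phi$ with $\phi(T)=0>\phi'(T)$. It
cannot be positive on all of $(0,T)$, so it has a largest critical point
$\varrho\in(0,T)$. This point is nondegenerate, hence smooth in $(\mu,T)$.
Normalize $\phi(\varrho)=1$ and redefine $\phi=1$ on $[0,\varrho]$. Then $\phi$ is the
ground state of $H+\mu\mathbf 1_{(0,\varrho)}$, with eigenvalue $\mu$. Consequently
$-Q_\mu(\zeta)\le\mu\varrho^2/2$ whenever $|\zeta|\le1$, with equality for
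$\zeta=\phi$. So $F_+=\mu\varrho^2/2$ is smooth, and
\[
 F_+'=\frac{\varrho^2}{2}+N,\qquad N:=\int_\varrho^T\phi^2r\dd r .
\]
On $(\varrho,T)$, the function $\partial_\mu\phi$ solves $(H-\mu)y=\phi$ with zero
boundary values. Therefore
\[
 F_+''=2\int_\varrho^T\phi\,\partial_\mu\phi\,r\dd r\le\frac{2N}{\Lambda(\varrho,T)-\mu}.
\]
Passing to the limit in the first- and second-order conditions and using
\eqref{eq:Gamma2}, we obtain at $(\mu,T)=(1,T_*)$
\begin{equation}\label{eq:second}
 F_+'=M,\qquad F_+''>0.39\,M .
\end{equation}

\emph{Step 3: the disk.} On $(\varrho,T_*)$ we have $\phi''+\phi=-\phi'/r\ge0$, so
$T_*-\varrho\ge\pi/2$. The function $w=\sqrt r\,\phi$ satisfies $w''+w\le0$. With
$\alpha=\arctan\frac1{2\varrho}$, it follows that
\[
 w\le\Bigl(\varrho+\frac1{4\varrho}\Bigr)^{1/2}\cos(r-\varrho-\alpha),\qquad
 T_*-\varrho\le\frac\pi2+\alpha .
\]
In particular, $\varrho>T_*-\pi>0.7$ and
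\[
 N\le N_0(\varrho):=\Bigl(\varrho+\frac1{4\varrho}\Bigr)\Bigl(\frac\pi4+\frac1{2\varrho}\Bigr).
\]
By \eqref{eq:Mlow} and \eqref{eq:second},
\[
 \frac{\varrho^2}{2}+N_0(\varrho)\ge1.53\,(\varrho+2.57).
\]
The left side is convex, and the inequality fails at $\varrho=0.7$ and at
$\varrho=3$. Hence $\varrho>3$.

Now $T_*-\varrho<1.74$, so $\Lambda(\varrho,T_*)\ge\pi^2/1.74^2-1/36>3.2$. Also
$2N/\varrho^2\le2N_0(3)/9<2/3$, so $N<0.4\,M$. Therefore
$F_+''<(0.8/2.2)M<0.37\,M$, contrary to \eqref{eq:second}.
\end{proof}

\begin{theorem}\label{thm:non}
Let $d=2$ and $\ell=0$. There is $p_*\in(1,3/2]$ such that, for every $p\in(1,p_*)$,
problem \eqref{eq:P} has at least two minimizers for some $T\in(T_0,R)$.
\end{theorem}

\begin{proof}
First let $p=1$ and $T\uparrow R$. A tent function gives
$\cF(\Lambda_+)\le4R/(R-T)$. The first eigenfunction of the disk gives
$F_+(\mu)\ge C(\mu-\Lambda_+)$ with $C>0$ independent of $T$. Since
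$\Lambda_-\sim\pi^2(R-T)^{-2}$, we can fix $T_1<R$ for which every minimum point
satisfies $\mu<\Lambda_-/2$.

Suppose that, along a sequence $p_n\downarrow1$, the minimizer is unique for every
$T\in(T_0,R)$. By Proposition~\ref{prop:reduction}, $\cF$ then has a unique minimum
point $\mu_n(T)$, and joint continuity makes $z_n(T):=\mu_n(T)/\Lambda_-(T)$
continuous in $T$. We have $z_n(T)\to1$ as $T\downarrow T_0$, because
$\Lambda_+/\Lambda_-\to1$. We also have $z_n(T_1)<1/2$ for large $n$.

Given any $z\in(1/2,1)$, there are thus $T_n\in(T_0,T_1)$ with $z_n(T_n)=z$. Along a
subsequence, $T_n\to T\in[T_0,T_1]$, and $z\Lambda_-(T)$ is a minimum point of $\cF$
for $p=1$. For $z$ close to $1$ this contradicts Lemma~\ref{lem:gap}. The bound
$p_*\le3/2$ follows from Theorem~\ref{thm:out}.
\end{proof}

\section{Conclusion and open problems}\label{sec:open}

For a constant reference potential and the second radial mode, the uniqueness
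question is settled in every dimension $d\ge3$: it has a positive answer for all
nodal radii and all admissible exponents. In the plane the answer depends on the
direction of the displacement. Inward displacements always have one optimizer,
while for $p$ near $1$ the optimal eigenvalue cannot vary continuously as the node
moves outward.

The following questions are not resolved here:
\begin{enumerate}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\item whether the countable exceptional set in Theorem~\ref{thm:in-sector} is empty
for $\ell\ge1$, $d\ge3$, and $d/2<p<(d+2)/2$;
\item the exact range of $p$ in which uniqueness fails for $d=2$; our proof gives no
explicit value of $p_*$, and we do not claim that $3/2$ is the threshold;
\item uniqueness for higher modes and for nonconstant reference potentials.
\end{enumerate}

\end{document}
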